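\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand\card[1]{\left| {#1} \right|}
\newcommand\GHZ{{\sf GHZ}}
\newcommand\val{{\sf val}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Parallel Repetition for the {\sf GHZ} Game: A Short Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof that no strategy wins $n$ parallel copies of the $\GHZ$ game with probability above $2^{-n/6}$, which implies the exponential decay theorem of Braverman, Khot and Minzer. The proof counts a single set of additive quadruples, from below by Cauchy--Schwarz and from above by H\"older's inequality.
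\end{abstract}

\section{Introduction}

\subsection{The {\sf GHZ} Game and Its Parallel Repetition}
In the $\GHZ$ game, three players who cannot communicate receive one bit each of a uniformly random triple $(x,y,z)$ from $S=\{000,011,101,110\}$. Each replies with a bit, and they win if the parity of the three replies is $x\lor y\lor z$. The best they can do is win with probability $3/4$. In the repeated game $\GHZ^{\otimes n}$ the questions $x,y,z\in\{0,1\}^n$ are drawn uniformly from $S^n$. A strategy is a triple of functions $f,g,h\colon\{0,1\}^n\to\{0,1\}^n$, and it wins on $(x,y,z)$ if
\[
f(x)\oplus g(y)\oplus h(z)=x\lor y\lor z
\]
in every coordinate. We write $\val(\GHZ^{\otimes n})$ for the largest winning probability of a strategy. How quickly does it tend to $0$?

For two-player games of value below $1$, repetition decreases the value exponentially~\cite{Raz}, while for general games with more players only a very slow decay is known~\cite{Verbitsky}. Dinur, Harsha, Venkat and Yuen~\cite{DHVY} singled out $\GHZ$ as a test case that the two-player methods do not reach. A polynomial bound was proved by Holmgren and Raz~\cite{HR}, and again in~\cite{GHMRZ}. Braverman, Khot and Minzer~\cite{BKM} then obtained the exponential bound $2^{-n/1028+O(1)}$. They encode the game in $\Z_4^n$ and extract a Freiman homomorphism from a good strategy, using the Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality. Later works treat a large class of $3$-player XOR games~\cite{BBKLM} and, with a stretched exponential bound, all games with question set $S$~\cite{LLM}.

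Recently, Braverman and Minzer~\cite{BM} found a simpler proof that avoids additive combinatorics and applies to every XOR game of value below $1$. They pass to an auxiliary game with twice as many players and show that it has no perfect solution by commuting operators. From this they derive a combinatorial contradiction among its constraints, which they turn into an iterated Cauchy--Schwarz argument that tensorizes. They also report a direct Cauchy--Schwarz proof for the six-player game that arises from $\GHZ$ in this way.

\subsection{Our Result}
We prove the theorem of~\cite{BKM} by an elementary count, and with a better exponent.
\begin{thm}\label{thm:main}
For every $n\geq 1$ we have $\val(\GHZ^{\otimes n})\leq 2^{-n/6}$.
\end{thm}
The proof looks only at pairs of winning question triples in which the third player gets the same question. It needs no structure theorem, auxiliary game, Fourier expansion or iteration, and it uses no outside result other than the inequalities of Cauchy--Schwarz and H\"older. Unlike the method of~\cite{BM}, it is tailored to the $\GHZ$ game.

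\subsection{Proof Idea}
We start from the encoding modulo $4$ discovered in~\cite{BKM}. Put $N=2^n$, and call a subset of $\Z_4^n$ a \emph{transversal} if it has exactly one element in each residue class modulo $2$. A transversal thus has $N$ elements, and each of them can be recovered from its residue.

\begin{lemma}\label{lem:encode}
If some strategy wins $\GHZ^{\otimes n}$ with probability $\eta$, then there are transversals $A,B,C\subseteq\Z_4^n$ such that exactly $\eta N^2$ pairs $(a,b)\in A\times B$ satisfy $a+b\in C$.
\end{lemma}
\begin{proof}
Attach to the questions $x,y,z\in\{0,1\}^n$ the vectors
\[
a=2f(x)+x,\qquad b=2g(y)+y,\qquad c=2h(z)-z
\]
in $\Z_4^n$, and let $A,B,C$ be the sets of vectors so obtained. Each vector is congruent to its question modulo $2$, so these sets are transversals, and $(x,y,z)\mapsto(a,b)$ is a bijection from $S^n$ to $A\times B$. For $(x,y,z)\in S^n$ we have $x+y+z=2(x\lor y\lor z)$ over the integers, and hence
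\[
a+b-c=2\bigl(f(x)+g(y)-h(z)+(x\lor y\lor z)\bigr).
\]
This vanishes in $\Z_4^n$ exactly when the strategy wins. Since $c$ is the only element of $C$ congruent to $a+b$ modulo $2$, winning is equivalent to $a+b\in C$.
\end{proof}

Now take two winning pairs with the same sum, $a+b=a'+b'=c$, and form the differences $d=a-a'$ and $e=a-b'$. Everything rests on the identity
\[
c+d+e=2a.
\]
Read modulo $2$, it shows that $d$ and $e$ determine $c$. Read modulo $4$, it then shows that they determine $a$, and with it both pairs. Thus two differences suffice to describe a configuration that seems to have three degrees of freedom. The differences could take many values, but few values have many representations, and values with few representations occur in few configurations. H\"older's inequality balances these two facts.

\paragraph{Sums and Differences.}
The counting is a streamlined form of an argument of Katz and Tao~\cite{KT}, devised for the Kakeya problem. They show that if $A,B,C$ are sets of size at most $N$ in an Abelian group, then the pairs $(a,b)\in A\times B$ with $a+b\in C$ have at most $N^{11/6}$ distinct differences $a-b$. For transversals, these pairs all have \emph{different} differences: $a-b$ is congruent to $a+b$ modulo $2$, so it determines $a+b\in C$, then $2a$, and then $a$ and $b$. Parallel repetition for $\GHZ$ is therefore a special case of the sum--difference problem. This observation is our main contribution, and we are not aware of it having been made before. The exponent and the configuration we count are due to Katz and Tao. We do not invoke their theorem, and we replace their count of chains of four such configurations by one application of H\"older's inequality.\footnote{Any sum--difference exponent $\theta$ valid in all Abelian groups gives $\val(\GHZ^{\otimes n})\leq 2^{-(2-\theta)n}$ in the same way. For instance, the computer-assisted bound $\theta<1.827$ of~\cite{Farnamfar} gives $2^{-0.173n}$. Our proof does not use this.}

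\section{Proof of Theorem~\ref{thm:main}}
Fix a strategy with winning probability $\eta$, and let $A,B,C$ be the transversals given by Lemma~\ref{lem:encode}.

\subsection{From Winning Pairs to Additive Quadruples}
\begin{definition}
Let $Q$ be the set of quadruples $q=(a,b,a',b')\in A\times B\times A\times B$ with $a+b=a'+b'\in C$. The two \emph{differences} of such a quadruple are
\[
d_q=a-a'=b'-b\qquad\text{and}\qquad e_q=a-b'=a'-b.
\]
\end{definition}

\begin{lemma}\label{lem:lower}
$\card{Q}\geq \eta^2N^3$.
\end{lemma}
\begin{proof}
Let $m(c)$ count the pairs $(a,b)\in A\times B$ with $a+b=c$. By Cauchy--Schwarz and Lemma~\ref{lem:encode},
\[
\card{Q}=\sum_{c\in C}m(c)^2\geq\frac1N\Bigl(\sum_{c\in C}m(c)\Bigr)^2=\eta^2N^3.\qedhere
\]
\end{proof}

\subsection{From Additive Quadruples to Pairs of Differences}
\begin{lemma}\label{lem:inject}
The map $q\mapsto(d_q,e_q)$ is injective on $Q$.
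\end{lemma}
\begin{proof}
Let $q=(a,b,a',b')$ and $c=a+b\in C$. Then
\[
c+d_q+e_q=(a+b)+(a-a')+(a'-b)=2a.
\]
So $d_q$ and $e_q$ determine $c$ modulo $2$, and hence $c$ itself, because $C$ is a transversal. The identity now gives $2a\in\Z_4^n$. This determines $a$ modulo $2$, and hence $a$ itself, because $A$ is a transversal. Finally, $b=c-a$, $a'=a-d_q$ and $b'=a-e_q$.
\end{proof}

\begin{lemma}\label{lem:upper}
$\card{Q}\leq N^{8/3}$.
\end{lemma}
\begin{proof}
For $d,e\in\Z_4^n$, let $r(d)$ count the pairs $(a,a')\in A\times A$ with $a-a'=d$, and let $s(e)$ count the pairs $(a,b')\in A\times B$ with $a-b'=e$. Both $r(d_q)$ and $s(e_q)$ are positive for $q\in Q$. By Lemma~\ref{lem:inject},
\begin{equation}\label{eq:product}
\sum_{q\in Q}r(d_q)\,s(e_q)\leq\sum_{d}r(d)\sum_{e}s(e)=N^4.
\end{equation}
Next, fix one of the $N^2$ choices of $(b,b')$. This fixes $d_q=b'-b$ and leaves at most $r(d_q)$ choices for $(a,a')$. In the same way, fixing $(a',b)$ fixes $e_q=a'-b$ and leaves at most $s(e_q)$ choices for $(a,b')$. Therefore
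\begin{equation}\label{eq:inverse}
\sum_{q\in Q}\frac{1}{r(d_q)}\leq N^2\qquad\text{and}\qquad\sum_{q\in Q}\frac{1}{s(e_q)}\leq N^2.
\end{equation}
For each $q$, the three summands in~\eqref{eq:product} and~\eqref{eq:inverse} have product $1$. H\"older's inequality thus gives
\[
\card{Q}^3\leq\Bigl(\sum_{q\in Q}r(d_q)\,s(e_q)\Bigr)\Bigl(\sum_{q\in Q}\frac{1}{r(d_q)}\Bigr)\Bigl(\sum_{q\in Q}\frac{1}{s(e_q)}\Bigr)\leq N^8.\qedhere
\]
\end{proof}

\subsection{Concluding Theorem~\ref{thm:main}}
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $\eta^2N^3\leq\card{Q}\leq N^{8/3}$, so $\eta\leq N^{-1/6}=2^{-n/6}$.\qed

\end{document}
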